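# System-environment entanglement for pure dephasing evolutions of a system of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a closed formula that quantifies the entanglement generated when a system of any dimension, prepared in a pure state, is dephased by an environment in an arbitrary state. It needs no minimization and factorizes over independent components of the environment. We prove that it bounds the distillable entanglement from below and the geometric measure from both sides, with optimal scaling and with constants independent of the environment. For a qubit we obtain exact values. The distillable entanglement is the Holevo information of the conditional environmental states, and for an equal superposition their fidelity fixes the geometric measure. For general superpositions, local operations and classical communication can increase the known fidelity-based measure, by a factor that approaches but never exceeds two. Finally, the negativity can be found to any fixed accuracy in time linear in the number of environmental components, even for mixed initial states of the system.

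## I. Introduction

The entanglement of a pure state can be read off from either reduced density matrix. For mixed states, most measures involve optimization over decompositions, or over local operations and classical communication (LOCC), and can rarely be evaluated. The difficulty is greatest when one party is a large environment.

For pure dephasing (PD) of an initially pure system, separability is decided by simple criteria, both for a qubit [1] and for larger systems [2]. Roszak [3] turned the qubit criterion into the measure

$$
E_{\rm fid}=4p_0p_1\,[1-F(R_0,R_1)],
$$

where $p_i$ are the pointer-state occupations, $R_i$ are the conditional states of the environment, and $F(R_0,R_1)=\|\sqrt{R_0}\sqrt{R_1}\|_1^2$. The fidelity factorizes over independent environmental components, and $E_{\rm fid}$ was shown not to increase under unitaries on the qubit and channels on the environment.

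No formula built from the conditional states alone can work for larger systems, which may be entangled even when all these states coincide [2]. Takahashi and Korbicz [4] bounded the relative entropy of entanglement in any dimension. However, their lower bound is trivial in that situation, and their upper bound does not vanish on separable states. For initially mixed qubits, the separability criteria only provide witnesses [5].

We extend the result of Ref. [3] in three directions. First, we give a closed formula for any system dimension, which keeps the factorization and controls standard measures from both sides. Second, we evaluate standard measures exactly for a qubit, and determine by how much $E_{\rm fid}$ can violate LOCC monotonicity. Third, we show that the computational advantage extends to the negativity, a full LOCC monotone.

Section II fixes the notation. Section III introduces the formula and proves the bounds. Section IV contains the exact results and their interpretation. Computation is treated in Sec. V and examples in Sec. VI. Section VII concludes.

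## II. Pure dephasing evolutions

A system $Q$ of dimension $d$ interacts with an environment $E$ of finite dimension $N$ through $H=\sum_i|i\rangle\langle i|\otimes H_i$. Let $w_i=e^{-iH_it/\hbar}$. The system starts in $\sum_ic_i|i\rangle$ and the environment in an arbitrary state $R$. We drop unoccupied levels, so that $p_i=|c_i|^2>0$. At time $t$,

$$
\sigma=VRV^\dagger,\qquad V=\sum_ic_i|i\rangle\otimes w_i,\qquad R_i=w_iRw_i^\dagger, \tag{1}
$$

where $V$ is an isometry. We call the evolution *commuting* if the operators $w_0^\dagger w_i$ commute with each other. They need not commute with $R$, so every qubit evolution is commuting.

Logarithms are natural, $S$ is the von Neumann entropy, $D$ is the relative entropy, and $\|\cdot\|$ is the Hilbert-Schmidt norm. The symbol $\mathbb E$ denotes the average over independent indices $i,j,k$ drawn from $p$. We write $W_i=w_j^\dagger w_i$ and $W_k=w_j^\dagger w_k$, suppressing the reference index $j$.

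The hashing inequality [6] states that the distillable entanglement $E_D$ of any state is at least its coherent information $S(\sigma_E)-S(\sigma)$. For the state (1), this is the Holevo quantity $\chi=S(\sum_ip_iR_i)-S(R)$. Hence

$$
\chi\le E_D\le K_D\le E_R^\infty\le E_F, \tag{2}
$$

where $K_D$ is the distillable key, $E_R^\infty$ the regularized relative entropy of entanglement, and $E_F$ the entanglement of formation [7].

We also use the geometric measure $E_G$, which is an LOCC monotone [8]. On pure states it is one minus the largest Schmidt weight, and it extends to mixed states by the convex roof. The maximal fidelity of $\sigma$ with a separable state is $1-E_G$ [9].

## III. System-environment entanglement measure

Let $\Gamma$ denote partial transposition of the system. We propose the quantity

$$
\begin{aligned}
\mathcal M&=1-\mathrm{Tr}\Big[\big((\sigma^{1/3})^\Gamma\big)^3\Big]\\
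&=1-\sum_{ijk}p_ip_jp_k\,\mathrm{Tr}\big[R^{1/3}w_j^\dagger w_k\,R^{1/3}w_i^\dagger w_j\,R^{1/3}w_k^\dagger w_i\big].
\end{aligned}\tag{3}
$$

The second line follows from $\sigma^{1/3}=VR^{1/3}V^\dagger$. The first line shows that $\mathcal M$ is real and invariant under local unitaries. Moments of $\sigma^\Gamma$ are a familiar tool [10]. Taking the cube root first is what allows bounds independent of the size and purity of the environment.

**Main result.** *For every state of the form (1),*

$$
E_D\ge\frac{\mathcal M}{81}, \tag{4}
$$

$$
\frac{\mathcal M}{38}\le E_G\le13\sqrt{d\,\mathcal M}. \tag{5}
$$

*For commuting evolutions, $E_G\le\frac94\mathcal M$ as well. The bounds (4) and (5) are optimal up to their numerical constants.*

A pure state with geometric measure $e$ has entanglement entropy at most $h(e)+e\ln(d-1)$, where $h$ is the binary entropy. This function is concave and increasing on $[0,1-1/d]$, so Eq. (5) also gives

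$$
E_F\le h(e)+e\ln(d-1),\qquad e=\min\{13\sqrt{d\mathcal M},\,1-1/d\}.
$$

Thus $\mathcal M$ confines $E_D$, $K_D$, $E_R^\infty$ and $E_F$ from both sides. We do not claim that $\mathcal M$ is itself an LOCC monotone.

### A. Pure states

For pure $R$, Eq. (3) gives $\mathcal M=1-\mathrm{Tr}\rho_Q^3$, with $\rho_Q=\mathrm{Tr}_E\,\sigma$. This is a Tsallis entropy of entanglement, up to normalization. For a qubit it equals $\frac34E_{\rm fid}$.

### B. Separability

The two kinds of separability conditions in Ref. [2] correspond to the vanishing of

$$
\alpha=\mathbb E\|[W_i,\sqrt R]\|^2=\mathbb E\|\sqrt{R_i}-\sqrt{R_j}\|^2,\qquad
\gamma=\mathbb E\|[W_i,W_k]\sqrt R\|^2 .
$$

We first relate $\mathcal M$ to these quantities. Put $Y_i=R^{1/3}W_iR^{1/6}$. The trace in Eq. (3) equals $\mathrm{Tr}[(W_kY_i)^\dagger W_iY_k]$, and $\|Y_i\|^2=\mathrm{Tr}R_i^{1/3}R_j^{2/3}$. Therefore

$$
\mathcal M=\mathcal A+\mathcal B,\qquad
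\mathcal A=1-\mathbb E\,\mathrm{Tr}R_i^{1/3}R_j^{2/3},\qquad
\mathcal B=\tfrac12\mathbb E\|W_kY_i-W_iY_k\|^2. \tag{6}
$$

Expanding the square and using the symmetry $i\leftrightarrow j$ gives $\mathbb E\|Y_i-W_i\sqrt R\|^2=\mathcal A$. In particular $\mathcal A\ge0$, and the triangle inequality yields

$$
\big|\sqrt{2\mathcal B}-\sqrt\gamma\big|\le2\sqrt{\mathcal A},\qquad
\mathcal M\le\mathcal A+\tfrac12\big(\sqrt\gamma+2\sqrt{\mathcal A}\big)^2. \tag{7}
$$

Next, write $R=\sum_ax_a^6|a\rangle\langle a|$ with $x_a\ge0$. The matrix $\pi_{ab}=\mathbb E|\langle a|W_i|b\rangle|^2$ is symmetric and doubly stochastic, so

$$
2\mathcal A=\sum_{ab}\pi_{ab}(x_a^2-x_b^2)^2(x_a^2+x_b^2),\qquad
\alpha-2\mathcal A=\sum_{ab}\pi_{ab}\,x_a^2x_b^2(x_a-x_b)^2 .
$$

Since $8x^2y^2\le(x+y)^2(x^2+y^2)$ for $x,y\ge0$,

$$
2\mathcal A\le\alpha\le\tfrac94\mathcal A. \tag{8}
$$

Hence $\mathcal M=0$ exactly when $\alpha=\gamma=0$. By Eq. (5), proved below, this happens exactly when $\sigma$ is separable.

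### C. Lower bounds

We bound $\mathcal A$ and $\gamma$ separately. Let $\bar R=\sum_ip_iR_i$. The standard inequalities $D(\rho\|\tau)\ge-2\ln\mathrm{Tr}\sqrt\rho\sqrt\tau\ge\|\sqrt\rho-\sqrt\tau\|^2$ give

$$
E_D\ge\chi=\mathbb E\,D(R_i\|\bar R)\ge\mathbb E\|\sqrt{R_i}-\sqrt{\bar R}\|^2\ge\frac\alpha2\ge\mathcal A. \tag{9}
$$

To bound $\gamma$ we construct a distillation protocol. It combines two known ideas: reducing the system to a qubit, which Chen and Đoković used to prove qualitative distillability of low-rank states [11], and local filtering [12]. What we need in addition is a rate that does not depend on $N$ or $R$.

**Filtering.** The system is measured with outcomes $(i,j,k,\zeta)$ and Kraus operators

$$
\sqrt{\tfrac25p_ip_jp_k}\left[\frac{|0\rangle\langle j|}{c_j}+\frac{\sqrt3}{2}\,|1\rangle\Big(\frac{\langle i|}{c_i}+\zeta\frac{\langle k|}{c_k}\Big)\right].
$$

Here $\zeta$ is uniform on the unit circle, understood as a limit of roots of unity. Averaging over $\zeta$ removes the cross terms, and completeness follows from $\frac25(1+\frac34+\frac34)=1$.

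Set $T=\frac{\sqrt3}{2}(W_i+\zeta W_k)$. The environment applies $w_j^\dagger$, and then the filter $B=(1+TT^\dagger)^{-1/2}\le1$. On failure, both parties prepare a pure product state. Both keep all outcomes, so the coherent information of the output is the average over branches.

Apart from the weight $\frac25p_ip_jp_k$, a successful branch leaves the unnormalized state

$$
\omega=JRJ^\dagger,\qquad J=|0\rangle\otimes J_0+|1\rangle\otimes J_1,\qquad J_0=B,\quad J_1=BT .
$$

We have $J_0J_0^\dagger+J_1J_1^\dagger=1$, while

$$
G=J^\dagger J=1+(1+TT^\dagger)^{-1}-(1+T^\dagger T)^{-1}.
$$

Because $TT^\dagger\le3$ and $T^\dagger T\le3$, we have $\frac14\le G\le\frac74$.

**Yield of one branch.** The branch contributes $S(\omega_E)-S(\omega)$, where $S(X)=-\mathrm{Tr}X\ln X$ also for unnormalized $X$. The operator $\rho=G^{1/2}RG^{1/2}$ has the same nonzero spectrum as $\omega$. The channel with Kraus operators $J_0G^{-1/2}$ and $J_1G^{-1/2}$ maps $\rho$ to $\omega_E$, and $G$ to the identity. Data processing gives $D(\rho\|G)\ge D(\omega_E\|1)$, that is,

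$$
S(\omega_E)-S(\omega)\ge\mathrm{Tr}\,RG\ln G\ge\mathrm{Tr}R(G-1)+\tfrac25\|(G-1)\sqrt R\|^2. \tag{10}
$$

The last step uses the elementary inequality $y\ln y\ge y-1+\frac{3(y-1)^2}{2(y+2)}$ for $0<y\le\frac74$.

**Averaging.** The Poisson kernel identity

$$
\big(\tfrac52+\tfrac32\cos\vartheta\big)^{-1}=\tfrac12\sum_{n\in\mathbb Z}\big(-\tfrac13\big)^{|n|}e^{in\vartheta}
$$

gives

$$
G-1=\tfrac12\sum_{n\ne0}\big(-\tfrac13\big)^{|n|}\zeta^n\big[(W_kW_i^\dagger)^n-(W_i^\dagger W_k)^n\big].
$$

The linear term in Eq. (10) therefore averages to zero over $\zeta$. By Parseval's identity, keeping only $n=\pm1$, the average of $\|(G-1)\sqrt R\|^2$ is at least

$$
\tfrac1{36}\Big(\|[W_k,W_i^\dagger]\sqrt R\|^2+\|[W_i,W_k^\dagger]\sqrt R\|^2\Big).
$$

Now $\|[W_k,W_i^\dagger]\sqrt R\|=\|(w_kw_i^\dagger w_j-w_jw_i^\dagger w_k)\sqrt R\|$. This is the norm in the definition of $\gamma$ with $i$ and $j$ exchanged, so both squared norms have mean $\gamma$. Hashing gives

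$$
E_D\ge\tfrac25\cdot\tfrac25\cdot\tfrac1{18}\,\gamma=\tfrac{2}{225}\,\gamma .
$$

Together with Eqs. (7) and (9), this yields $\mathcal M\le[1+(\frac{15}2+\sqrt2)^2]E_D\le81E_D$, which is Eq. (4).

**Geometric measure.** First let $R$ be pure, with $z_i=\langle W_i\rangle$. Then

$$
v=\mathbb E\|(W_i-z_i)\sqrt R\|^2=1-\mathrm{Tr}\rho_Q^2\le2E_G. \tag{11}
$$

Here $\alpha=2v$. Writing $[W_i,W_k]=[W_i-z_i,W_k-z_k]$ shows that $\gamma\le16v$.

Decompositions of $\sigma$ are the images under $V$ of decompositions of $R$. The quantity $\gamma$ is linear in $R$, and $\alpha$ is convex in $R$ because $\mathrm{Tr}\sqrt\rho\sqrt\tau$ is jointly concave [13]. An optimal decomposition therefore gives $\mathcal A\le\alpha/2\le2E_G$ and $\gamma\le32E_G$. Equation (7) then yields $\mathcal M\le38E_G$.

### D. Upper bounds

Fix $j$, and let $L_m$ be operators with $\sum_mL_mL_m^\dagger=1$. The columns of the matrices $V\sqrt RL_m$ form a pure-state decomposition of $\sigma$. For a vector $V|\phi\rangle$, its weight times its geometric measure is its least squared distance from a product vector. Comparing with $(\sum_ic_iz_i|i\rangle)\otimes w_j|\phi\rangle$, we get, for any numbers $z_{im}$,

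$$
E_G\le\sum_ip_i\sum_m\|(W_i-z_{im})\sqrt RL_m\|^2. \tag{12}
$$

For a commuting evolution, take the projectors $L_m$ onto a common eigenbasis of the $W_i$, with eigenvalues $z_{im}$. Averaging over $j$ gives $E_G\le\alpha\le\frac94\mathcal M$.

**Sequential measurement.** In general we estimate the $W_i$ by repeated unsharp measurements. One step has outcomes $(k,s,\zeta)$, with $s=\pm1$ and $\zeta^3=1$. Its operators and estimators are

$$
L=\sqrt{p_k/12}\,\big[1+(\bar\zeta W_k)^s\big],\qquad y_i=2\zeta\,\delta_{ik}/p_i .
$$

Summing over outcomes,

$$
\sum LXL^\dagger=\Phi(X):=\tfrac12X+\tfrac14\sum_kp_k\big(W_kXW_k^\dagger+W_k^\dagger XW_k\big),
$$

$$
\sum y_iLXL^\dagger=\tfrac12(W_iX+XW_i),\qquad \sum|y_i|^2LL^\dagger=4/p_i .
$$

For $n$ steps, take $L_m=L_{m_1}\cdots L_{m_n}$ and $z_{im}=\frac1n\sum_{l}y_i(m_l)$. Then

$$
\sum_mz_{im}L_mL_m^\dagger=\frac1n\sum_{l=0}^{n-1}\Phi^l(W_i),\qquad
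\sum_m|z_{im}|^2L_mL_m^\dagger\le1+\frac4{np_i}.
$$

In the second relation, each term involving two different steps is a composition of operator-norm contractions applied to the identity, so it has norm at most one.

Expanding Eq. (12) and averaging over $j$, we find

$$
E_G\le\frac{4d}n+\frac1n\sum_{l=0}^{n-1}\mathbb E\,\Delta_l, \tag{13}
$$

where

$$
\Delta_l=2-2\,\mathrm{Re}\,\mathrm{Tr}\big[\sqrt RW_i^\dagger\sqrt R\,\Phi^l(W_i)\big]=\sum_m\|W_i\sqrt RL_m-\sqrt RL_mW_i\|^2 .
$$

In the last sum, $m$ runs over sequences of $l$ steps.

**Disturbance.** In the Hilbert-Schmidt inner product, $\Phi$ is self-adjoint with spectrum in $[0,1]$. Thus $1-\Phi^l\le l(1-\Phi)$, and for every operator $X$,

$$
\sum_m\|[X,L_m]\|^2=2\langle X,(1-\Phi^l)X\rangle\le\frac l2\sum_kp_k\|[X,W_k]\|^2 .
$$

We apply this to the first and last terms of

$$
W_i\sqrt RL_m-\sqrt RL_mW_i=[W_i\sqrt R,L_m]+L_m[W_i,\sqrt R]+[L_m,\sqrt R]W_i,
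$$

and use $[W_i\sqrt R,W_k]=W_i[\sqrt R,W_k]+[W_i,W_k]\sqrt R$. The triangle inequality gives

$$
\sqrt{\mathbb E\,\Delta_l}\le\sqrt{l/2}\,\big(\sqrt\gamma+2\sqrt\alpha\big)+\sqrt\alpha .
$$

By Eqs. (7) and (8),

$$
\sqrt\gamma+2\sqrt\alpha\le\sqrt{2\mathcal B}+5\sqrt{\mathcal A}\le\sqrt{27\mathcal M},\qquad \sqrt\alpha\le\tfrac32\sqrt{\mathcal M}.
$$

Hence $\mathbb E\Delta_l\le(18l+9)\mathcal M$, and Eq. (13) becomes $E_G\le4d/n+9n\mathcal M$.

If $\mathcal M=0$, let $n\to\infty$. Otherwise choose $n=\lceil\frac23\sqrt{d/\mathcal M}\rceil$, which gives $E_G\le12\sqrt{d\mathcal M}+9\mathcal M$. This proves the upper bound in Eq. (5) for $\mathcal M\le1/81$. For larger $\mathcal M$ that bound exceeds one and holds trivially.

### E. Optimality of the bounds

For the lower bounds, consider a qubit with

$$
R=\lambda|0\rangle\langle0|+(1-\lambda)|2\rangle\langle2|,\qquad w_0=1,\qquad w_1:\ |0\rangle\leftrightarrow|1\rangle,\ \ |2\rangle\mapsto|2\rangle. \tag{14}
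$$

For an equal superposition, $\sigma$ is a Bell state with probability $\lambda$ and a locally flagged product state otherwise. Then $\mathcal M=\frac34\lambda$, $E_D=\lambda\ln2$ and $E_G=\lambda/2$. The linear scaling cannot be improved.

For the upper bound, take an equal superposition of an even number $d\ge4$ of levels. Let the environment be maximally mixed and consist of $d/2$ components of dimension $r$. Let the $w_i$ be the clock and shift operators of these components, and put $\delta=|1-e^{2\pi i/r}|$.

Then $\mathcal A=0$. Only the $3d(d-2)$ ordered triples of distinct indices that contain a conjugate pair contribute to $\gamma$, each with $\delta^2$. So $\mathcal M=\gamma/2\le3\delta^2/(2d)$.

For each $j$, there are $d/2-1$ disjoint pairs $U,U'$ among the $W_i$ with $UU'=e^{2\pi i/r}U'U$. In any pure state, let $u$ be the sum of the variances of $U$ and $U'$. By Cauchy-Schwarz, $\langle UU'\rangle$ and $\langle U'U\rangle$ both lie within $u/2$ of $\langle U\rangle\langle U'\rangle$. Thus

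$$
u\ge\delta\,|\langle U\rangle\langle U'\rangle|\ge\delta(1-u),
$$

and so $u\ge\delta/3$. Equation (11) now gives $E_G\ge\delta/24$ for every pure state in the range of $V$, and hence for $\sigma$. Consequently $E_G\ge\sqrt{d\mathcal M}/30$. Both the square root and the dependence on $d$ are necessary.

## IV. Interpretation

### A. Distillable entanglement and information transfer

Reference [3] interprets qubit-environment entanglement as information about the qubit held by the environment. This interpretation is exact in an operational sense.

*For every commuting evolution, and in particular for every qubit state and every $R$,*

$$
E_D=K_D=E_R^\infty=S\Big(\sum_ip_iR_i\Big)-S(R). \tag{15}
$$

Let $|a\rangle$ be a common eigenbasis of the $w_0^\dagger w_i$. Then $V|a\rangle=|\xi_a\rangle\otimes w_0|a\rangle$ for some unit vectors $\xi_a$. Up to the local unitary $w_0$, the state $\sigma$ has a purification

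$$
|\Psi\rangle=\sum_a\sqrt{\lambda_a}\,|\xi_a\rangle_Q|a\rangle_E|r_a\rangle_P .
$$

So $\sigma$ is a one-way maximally correlated state. For such states, the equality of these three measures with the coherent information is due to Cornelio, de Oliveira and Fanchini [14]. Our observation is that commuting PD states belong to this class. For completeness, we give a short proof of the needed bound $E_R^\infty\le\chi$.

The state $\rho_{QP}$ is a mixture of the product vectors $|\xi_a\rangle|r_a\rangle$, and its entropy is $S(\bar R)$. Fix $\delta>0$. By the covering lemma [15], for large $n$ there are $M\le e^{n(S(\bar R)+\delta)}$ tensor products $|\xi_x\rangle|r_x\rangle$ of $n$ such vectors whose uniform mixture is $o(1)$-close to $\rho_{QP}^{\otimes n}$ in trace norm.

By Uhlmann's theorem, $\Psi^{\otimes n}$ is then $o(1)$-close to $M^{-1/2}\sum_x|\xi_x\rangle|x\rangle|r_x\rangle$, up to isometries on the environment. Let $\sigma'$ be the $QE$ marginal of this vector. It is supported in the range of the separable state

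$$
\tau=\frac1M\sum_x|\xi_x\rangle\langle\xi_x|\otimes|x\rangle\langle x|,
$$

which is a normalized projector of rank $M$. Hence $E_R(\sigma')\le D(\sigma'\|\tau)=\ln M-S(\sigma')$.

Asymptotic continuity of $S$ and of $E_R$ [16] gives $E_R(\sigma^{\otimes n})\le n(\chi+\delta)+o(n)$. Together with Eq. (2), this proves Eq. (15).

For noncommuting evolutions, Eq. (15) can fail: Eq. (4) shows that entanglement can be distilled even when $\chi=0$.

### B. Fidelity and monotonicity under local operations

*For a qubit, the LOCC monotone $\tilde E=4E_G(1-E_G)$ satisfies*

$$
\tilde E\le E_{\rm fid}\le2\tilde E. \tag{16}
$$

*For an equal superposition, $E_{\rm fid}=\tilde E$, or equivalently*

$$
E_G=\tfrac12\Big[1-\sqrt{F(R_0,R_1)}\Big]. \tag{17}
$$

To see this, put $A=\sqrt R\,w_0^\dagger w_1\sqrt R$, so that $\|A\|_1=\sqrt F$. Every decomposition of $\sigma$ consists of vectors $V\sqrt R|v_m\rangle$ with $\sum_m|v_m\rangle\langle v_m|=1$. Such a vector has weight $\lambda_m=\langle v_m|R|v_m\rangle$ and geometric measure $g(x_m)$, where

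$$
x_m=\frac{|\langle v_m|A|v_m\rangle|}{\lambda_m},\qquad g(x)=\tfrac12\Big[1-\sqrt{1-4p_0p_1(1-x^2)}\Big].
$$

We have $\sum_m\lambda_mx_m\le\|A\|_1$, because $\sum_me^{i\vartheta_m}|v_m\rangle\langle v_m|$ is a contraction for any phases $\vartheta_m$. Equality holds when the $v_m$ form an eigenbasis of the unitary $U$ in the polar decomposition $A=U|A|$.

The function $g$ is concave, with $g(0)=q:=\min(p_0,p_1)$ and $g(1)=0$. The chord inequality and Jensen's inequality give

$$
q(1-\sqrt F)\le E_G\le g(\sqrt F).
$$

For $q=1/2$ the two sides coincide, which proves Eq. (17). Applying $y\mapsto4y(1-y)$, which is increasing on $[0,\frac12]$, gives $4q(1-q)(1-\sqrt F)\le\tilde E\le E_{\rm fid}$. Equation (16) follows.

For equal superpositions, $E_{\rm fid}$ is therefore a function of the Bures distance to the separable states, and is fully monotone. For general superpositions, Eq. (16) shows that LOCC between qubit PD states can at most double it. *This factor of two is optimal.*

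Indeed, let $0<\eta\le q\le\frac12$. Start from an equal superposition and a pure environment with $\sqrt F=1-2\eta$. The Schmidt weights are $(1-\eta,\eta)$, and $E_{\rm fid}=4\eta(1-\eta)$.

Put $\lambda=\eta/q$, and apply the filter $\mathrm{diag}\big(\sqrt{\lambda(1-q)/(1-\eta)},\,1\big)$ to the qubit in its Schmidt basis. With probability $\lambda$ this gives $\sqrt{1-q}\,|00\rangle+\sqrt q\,|11\rangle$, up to local unitaries. Otherwise, prepare $(\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle)|2\rangle$.

The output of this deterministic LOCC protocol is the PD state (14) with $p_1=q$. It has $\sqrt F=1-\lambda$, so

$$
E_{\rm fid}'=4(1-q)\,\eta\,(2-\eta/q).
$$

For $q=1/4$ and $\eta=1/20$, the value rises from $0.19$ to $0.27$. The ratio tends to two as $q\to0$ and $\eta/q\to0$. This does not contradict Ref. [3], which considered a smaller set of operations.

## V. Computational advantage

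Suppose that the environment has $K$ independent components, so that $R=\bigotimes_\mu R^\mu$ and $w_i=\bigotimes_\mu w_i^\mu$. Each trace in Eq. (3) is then a product of $K$ single-component traces. Finding $\mathcal M$ takes $K$ small diagonalizations and at most $d^3K$ small traces.

The same structure makes exact monotones accessible. For $\Lambda=\Gamma$, $\mathrm{Tr}_Q$ or the identity map, define

$$
\Theta_\Lambda(\nu)=\mathrm{Tr}\big[\Lambda(\sigma^{\nu_1})\cdots\Lambda(\sigma^{\nu_n})\big],\qquad \mathrm{Re}\,\nu_l>0,\quad\sum_l\nu_l=1,
$$

where powers vanish on the kernel of $\sigma$. For example, $\mathcal M=1-\Theta_\Gamma(\frac13,\frac13,\frac13)$.

*For every $d$ and $\varepsilon>0$, there is a fixed finite linear combination of these moments that approximates $\|\sigma^\Gamma\|_1$ within $\varepsilon$, for all $N$ and all states on $\mathbb C^d\otimes\mathbb C^N$. The same holds for $S(\sigma_E)-S(\sigma)$.*

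Each $\Lambda$ is a sum of at most $d^2$ maps $Y\mapsto AYB$, with $A$ and $B$ contractions. It therefore increases ranks and Schatten norms by a factor of at most $d^2$. Hölder's inequality gives $|\Theta_\Lambda(\nu)|\le d^{2n}$.

We start from integrals over a scale $u$, a device familiar from Haagerup's noncommutative $L^p$ spaces [17]:

$$
\|\sigma^\Gamma\|_1=\int_0^\infty\mathrm{Tr}f_1(\sigma^\Gamma/u)\,du,\qquad f_1(y)=\frac2\pi\frac{y^2}{1+y^2},
$$

$$
S(\sigma_E)-S(\sigma)=\int_0^\infty\big[\mathrm{Tr}f_2(\sigma_E/u)-\mathrm{Tr}f_2(\sigma/u)\big]du,\qquad f_2(y)=\frac y{1+y}.
$$

**Cutoff.** Take a smooth function $\theta$ with $0\le\theta(y)\le y$, equal to $y$ on $[0,b]$ and zero beyond $2b$. Replace $\sigma/u$ by $\theta(\sigma/u)$ before applying $\Lambda$. The rank of this change is at most the number of eigenvalues of $\sigma$ above $bu$, and that number integrates over $u$ to $1/b$.

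By eigenvalue interlacing, a Hermitian perturbation of rank $r$ changes $\mathrm{Tr}f$ by at most $r$ times the total variation of $f$. Each integral thus changes by at most $2d^2/b$.

**Polynomial approximation.** The terms linear in $\theta$ cancel in the entropy difference, so $f_2$ may be replaced by $-y^2/(1+y)$. In both cases $f(y)/y^2$ is now continuous on a fixed compact interval containing all the spectra. Approximate it uniformly within $\delta$ by a polynomial. The error for each $\Lambda$ is at most

$$
\delta\int_0^\infty\|\Lambda(\theta(\sigma/u))\|^2du\le2b\,d^4\delta .
$$

We are left with finitely many integrals of $\mathrm{Tr}[\Lambda(\theta(\sigma/u))^n]$, all with $n\ge2$.

**Fourier transform.** For $n\ge2$, the function $e^{-v/n}\theta(e^v)$ is a Schwartz function. Write it as $\int g_n(s)e^{isv}ds$. Inserting the spectral decomposition of $\sigma$ and integrating over $\ln u$ gives

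$$
\int_0^\infty\mathrm{Tr}\big[\Lambda(\theta(\sigma/u))^n\big]du
=2\pi\int\Theta_\Lambda\big(\tfrac1n+is_1,\dots,\tfrac1n+is_n\big)\prod_{l=1}^ng_n(s_l)\;ds_1\cdots ds_{n-1},
$$

where $s_n=-\sum_{l<n}s_l$. The moment is holomorphic and bounded by $d^{2n}$, so Cauchy's estimate bounds its derivatives in $s_l$ by $nd^{2n}$. A finite Riemann sum therefore approximates the integral uniformly in $\sigma$ and $N$. Choosing first $b$, then $\delta$, and then the grid proves the statement.

Now let the system start in any state $\rho$, pure or mixed, uncorrelated with the environment. Under PD,

$$
\sigma^\nu=\sum_{ij}(\rho^\nu)_{ij}\,|i\rangle\langle j|\otimes\bigotimes_\mu w_i^\mu(R^\mu)^\nu w_j^{\mu\dagger}.
$$

Each moment is thus a sum of at most $d^n$ products of $K$ single-component traces.

Consequently, the negativity $\frac12(\|\sigma^\Gamma\|_1-1)$ [18] and the distillable entanglement (15) can be computed within $\varepsilon$ using $C(d,\varepsilon)\,K$ operations on single-component matrices. Direct diagonalization, in contrast, has a cost exponential in $K$. For pure $\rho$ the negativity detects all entanglement, since $\ln\|\sigma^\Gamma\|_1\ge E_D\ge\mathcal M/81$.

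The constant $C(d,\varepsilon)$ given by this construction is very large, so the result concerns the scaling with $K$. Equations (3) and (17) are the practical tools. In related work, the trace distance between two product states was approximated within a constant factor [19].

## VI. Exemplary evolutions: an environment of spins

Let $X_\mu$ and $Z_\mu$ be Pauli operators of spin $\mu$. The model of Ref. [3] has

$$
R^\mu=\tfrac12(1+m_\mu Z_\mu),\qquad w_0=1,\qquad w_1=\bigotimes_\mu e^{i\omega_\mu tX_\mu}.
$$

The single-spin fidelity is $1-m_\mu^2\sin^2\omega_\mu t$. For an equal superposition, Eq. (17) gives the exact convex roof for any number of spins:

$$
E_G=\frac12\Big[1-\prod_\mu\sqrt{1-m_\mu^2\sin^2\omega_\mu t}\Big].
$$

Now add a third level with $w_2=\bigotimes_\mu e^{i\omega_\mu tZ_\mu}$. Take an equal superposition of the three levels and unpolarized spins, $m_\mu=0$. All conditional states coincide, so all their fidelities equal one and $\chi=0$.

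In Eq. (3), triples with a repeated index give unit trace. Each of the six remaining triples gives a product of single-spin factors $1-2\sin^4\omega_\mu t$. Hence

$$
\mathcal M=\frac29\Big[1-\prod_\mu\big(1-2\sin^4\omega_\mu t\big)\Big].
$$

Unless the product equals one, entanglement can be distilled from this infinite-temperature environment. The rate guaranteed by Eq. (4) does not deteriorate as $K$ grows.

When all $\omega_\mu t=\pi/2$, we find $\mathcal M=4/9$ for odd $K$, while the state is separable for even $K$. The contributions of different spins can therefore cancel, which cannot happen for a qubit.

## VII. Conclusion

We have given a closed, factorizing formula for PD entanglement that applies to a system of any dimension. It bounds standard entanglement measures from both sides, independently of the environment. For qubits, the distillable entanglement equals the Holevo information of the conditional environmental states. The earlier fidelity formula is an exact monotone for equal superpositions, and is monotone up to a sharp factor of two in general. The negativity can be approximated in time linear in the number of environmental components, for pure and mixed initial states alike.

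We have not determined the exact distillable entanglement for noncommuting evolutions. It also remains open whether the cost of the approximation in Sec. V can be made polynomial in $1/\varepsilon$.

## References

[1] K. Roszak and Ł. Cywiński, Phys. Rev. A **92**, 032310 (2015).

[2] K. Roszak, Phys. Rev. A **98**, 052344 (2018).

[3] K. Roszak, *A measure of qubit environment entanglement for pure dephasing evolutions*, arXiv:1912.07317.

[4] M. Takahashi and J. K. Korbicz, arXiv:2501.16834.

[5] M. Strzałka, N. Peters, L. Ares, J. Sperling, and K. Roszak, arXiv:2610.36936.

[6] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[7] R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).

[8] T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).

[9] A. Streltsov, H. Kampermann, and D. Bruß, New J. Phys. **12**, 123004 (2010).

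[10] P. Calabrese, J. Cardy, and E. Tonni, arXiv:1210.5359; H. A. Carteret, arXiv:1605.08751; S. Chakrabarty and A. S. Majumdar, arXiv:2610.36156.

[11] L. Chen and D. Ž. Đoković, arXiv:1101.5134.

[12] P. Horodecki, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, arXiv:quant-ph/9910122; S. Singh and N. Datta, arXiv:2207.05193.

[13] E. H. Lieb, Adv. Math. **11**, 267 (1973).

[14] M. F. Cornelio, M. C. de Oliveira, and F. F. Fanchini, arXiv:1007.0228.

[15] R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory **48**, 569 (2002).

[16] M. J. Donald and M. Horodecki, Phys. Lett. A **264**, 257 (1999).

[17] U. Haagerup, *$L^p$-spaces associated with an arbitrary von Neumann algebra*, Colloq. Internat. CNRS **274**, 175 (1979).

[18] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[19] K. He, D. Myrisiotis, J. Nie, and Z. Wan, arXiv:2608.01841.
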